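\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{What the Burau representation knows about a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two knots are closures of braids with the same Burau
matrix if and only if they are $S$-equivalent. The Blanchfield pairing
is therefore the universal knot invariant that can be computed from the
Burau representation. The proof shows that $S$-equivalence is generated
by inserting one explicit braid from the Burau kernel.
\end{abstract}

\section{Introduction}

This paper determines exactly how much of a knot can be read off the
Burau matrix of a braid which closes to it. The answer is its
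$S$-equivalence class.

Recall that the Burau representation is a homomorphism
$r\colon B_n\to GL_n(\Lambda)$, where $B_n$ is the braid group and
$\Lambda=\Z[t,t^{-1}]$. A braid $\beta$ has a closure $\hat\beta$,
which is an oriented link. We call two links \emph{Burau equivalent} if
they are the closures of braids $\beta,\beta'\in B_n$, for some $n$,
with $r(\beta)=r(\beta')$. Two knots are \emph{$S$-equivalent} if their
Seifert matrices are related by integral congruences and elementary
enlargements and reductions. By a theorem of Trotter, this happens
exactly when their Blanchfield pairings are isometric.

Invariants have been extracted from $r$ for ninety years. Burau
\cite{burau} obtained the Alexander polynomial. Goldschmidt
\cite{goldschmidt} obtained the Alexander module with a pairing on it,
and Goldschmidt and Jones \cite{gj} composed $r$ with the Weil
representations of finite symplectic groups. Gambaudo and Ghys
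\cite{gg} expressed the defect of additivity of the signature as a
Maslov index of Burau matrices. Collinet and Guillot \cite{cg} turned
that formula into the definition of invariants $\Theta$ with values in
Witt rings, and raised the prospect of a single invariant specializing
to all of them. Connections with the Blanchfield pairing were
established by Bourrigan \cite{bourrigan} and Yanagida
\cite{yanagida}.

Each of these results is a \emph{lower} bound on what $r$ knows. An
upper bound is a problem of a different kind, since it requires a large
supply of braids in the kernel of $r$. That kernel is trivial for
$n\le 4$, the last case being the recent theorem of Bharathram, Birman
and Brendle \cite{bbb}. It is non-trivial for $n\ge5$, by the work of
Moody, Long--Paton and Bigelow \cite{moody,lp,bigelow}. What we prove is
that it is as large as the classical invariants allow.

In \S\ref{subsec-def} we write down a braid $\kappa$ on eleven strands
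with $r(\kappa)=1$. A \emph{$\kappa$-move} on an oriented link consists
in inserting $\kappa^{\pm1}$ in eleven parallel, coherently oriented
strands.

\begin{thm}\label{thm-intro}
For two oriented knots $K$ and $K'$ in $S^3$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $K$ and $K'$ are $S$-equivalent.
\item[(ii)] $K$ and $K'$ are related by a sequence of $\kappa$-moves.
\item[(iii)] There are an integer $n$ and braids $\beta,\beta'\in B_n$
such that $\hat\beta=K$, $\hat\beta'=K'$ and $r(\beta)=r(\beta')$.
\end{enumerate}
\end{thm}

We prove this as Theorem~\ref{thm-main}. The implication
(iii)$\Rightarrow$(i) is the easy one, and belongs to the circle of
ideas just quoted. The substance of the theorem is the converse.

Here are two consequences. First, \emph{any} knot invariant which is a
function of the Burau matrix, with values in any set, is a function of
the Blanchfield pairing. The same holds for any invariant produced by
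the method of \cite{cg} from representations which factor through $r$.
The unification envisaged there is thus complete for knots, and cannot
be pushed beyond the Seifert matrix. Second, it is classical that a
braid in the kernel of $r$ produces a knot with trivial Alexander
polynomial, when it is multiplied by a braid which closes to the
unknot. We find that \emph{every} knot with trivial Alexander
polynomial arises in this way.

Section~\ref{sec-background} contains background material,
Section~\ref{sec-main} the proof, and Section~\ref{sec-examples} the
applications. Let us sketch the argument. Naik and Stanford \cite{ns}
showed that $S$-equivalence is generated by the doubled-delta move,
which involves three pairs of oppositely oriented strands. The
difficulty is that all the strands of a braid point the same way, so
this move cannot be seen directly as a braid.

The first ingredient is that a crossing, looked at sideways, is a pair
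of oppositely oriented strands. A commutation relation between two
half-twists can thus be read as a rule allowing one such pair to pass
through another, at several places at once. We arrange a relation of
this kind by making intersections of arcs cancel, as in
\cite{moody,lp,bigelow}.

The second ingredient is that our relation comes in two versions, which
differ in a single letter. After turning the crossing sideways, one
version can be divided by the other. Everything complicated cancels,
and what remains is exactly the doubled-delta move.

Two limitations should be stated. For links with several components we
prove that doubled-delta moves preserve the Burau equivalence class,
but we do not prove the converse. Also, we say nothing about
representations in which $\kappa$ survives, such as the
Lawrence--Krammer--Bigelow representation.

\section{Background material}\label{sec-background}

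\subsection{The braid groups and the Burau representation}

Our general reference is \cite{kt}. Let $D$ be a disc with punctures
$1,\dots,n$ on its horizontal diameter, and a base point $*$ at the
front of its boundary. The fundamental group $F_n$ is free on
$x_1,\dots,x_n$, where $x_j$ is the standard loop passing behind the
puncture $j$ from left to right.

We regard $B_n$ as the mapping class group of $D$. The generator
$\sigma_i$ is the half-twist along the segment $[i,i+1]$. It acts on
$F_n$ by
\begin{equation}\label{eq-artin}
\sigma_i(x_i)=x_ix_{i+1}x_i^{-1},\qquad \sigma_i(x_{i+1})=x_i,
\end{equation}
and fixes the other generators. The full twist on a block of
consecutive strands conjugates the generators of that block by their
product. Braids are drawn in $D\times[0,1]$ and oriented upwards. The
product $gh$ has $g$ above $h$, and a braid, as a mapping class, carries
the bottom disc to the top one.

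Write $|w|$ for the exponent sum of $w\in F_n$, and $e_1,\dots,e_n$ for
the standard basis of $\Lambda^n$. The Fox derivative
$d\colon F_n\to\Lambda^n$ is defined by $d(x_j)=e_j$ and
$d(uv)=d(u)+t^{|u|}d(v)$. It satisfies
\begin{equation}\label{eq-fox}
d(u^{-1})=-t^{-|u|}d(u),\qquad
d(uvu^{-1})=(1-t^{|v|})\,d(u)+t^{|u|}d(v).
\end{equation}
The Burau representation is characterized by $d(g(w))=r(g)\,d(w)$. Thus
$r(\sigma_i)$ acts on the coordinates $i,i+1$ by
\[
\begin{pmatrix}1-t&1\\ t&0\end{pmatrix},
\]
as in \cite{cg}. We note three facts about this matrix.
\begin{itemize}
\item It fixes a vector $v$ if and only if $v_{i+1}=t\,v_i$.
\item The image of $r(\sigma_i)-1$ is spanned by $e_i-e_{i+1}$.
\item It multiplies $e_i-e_{i+1}$ by $-t$.
\end{itemize}

\begin{lem}\label{lem-commute}
Let $b=c\sigma_ic^{-1}$ with $c\in B_n$, and put
$v=r(c)(e_i-e_{i+1})$. If $h\in B_n$ satisfies $r(h)v=v$, then $r(h)$
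commutes with $r(b)$.
\end{lem}

\begin{proof}
We work over $\Q(t)$. The group $r(B_n)$ preserves a non-degenerate
sesquilinear form $\Omega$; see \cite[Theorem 3.1]{kt} or
\cite[\S3.1]{cg}. Let $U$ be either $r(b)$ or $r(h)r(b)r(h)^{-1}$. In
both cases the image of $U-1$ is the line through $v$, and $Uv=-tv$.

If $Uy=y$, then $\Omega(y,Uz-z)=0$ for all $z$, so $\Omega(y,v)=0$. The
fixed hyperplane of $U$ is therefore $\{y:\Omega(y,v)=0\}$, and it does
not contain $v$. Hence $U$ is the same in the two cases.
\end{proof}

\subsection{Markov moves}

A \emph{stabilization} of $\beta\in B_n$ is a braid of the form
\[
k\,\bigl(\beta\, h\sigma_n^{\pm1}h^{-1}\bigr)\,k^{-1},
\qquad h\in B_n,\ k\in B_{n+1}.
\]
By Markov's theorem, two braids have isotopic closures if and only if
they are equivalent under the relation generated by conjugation and
stabilization. The next two lemmas are standard. The way we use them is
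borrowed from Stanford's work on braid commutators \cite{stanford}.

\begin{lem}\label{lem-common}
Two braids with isotopic closures have a common iterated stabilization.
\end{lem}

\begin{proof}
It is enough to show that two stabilizations $x,y$ of the same
$\beta\in B_n$ have a common stabilization. Indeed, any chain of
stabilizations and destabilizations can then be rearranged so that the
stabilizations come first.

Up to conjugacy, $x=\beta\sigma_n^{\varepsilon}$ and $y=\beta y_0$,
where $y_0=h\sigma_n^{\eta}h^{-1}$ with $h\in B_n$ and
$\varepsilon,\eta=\pm1$. Put
\[
z=x\cdot h\sigma_n^{-1}\sigma_{n+1}^{\eta}\sigma_nh^{-1}\in B_{n+2}.
\]
This is a stabilization of $x$. Since $\sigma_{n+1}$ commutes with
$B_n$, the braid relation gives
\[
\sigma_{n+1}^{-1}z\,\sigma_{n+1}
=\beta\cdot\sigma_n\sigma_{n+1}^{\varepsilon}\sigma_n^{-1}\cdot y_0
=y\cdot(y_0^{-1}\sigma_n)\,\sigma_{n+1}^{\varepsilon}\,
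(y_0^{-1}\sigma_n)^{-1}.
\]
So $z$ is also a stabilization of $y$.
\end{proof}

\begin{lem}\label{lem-box}
Suppose that a ball meets an oriented link $L$ in a braid $b\in B_m$,
with all strands oriented upwards. Let $L'$ be obtained by replacing
$b$ with $b'\in B_m$. Then there are $n\ge m$ and $\beta\in B_n$ such
that $L$ and $L'$ are the closures of $b\beta$ and $b'\beta$.
\end{lem}

\begin{proof}
Make the ball very small, and place it so that its strands run in the
positive direction around a chosen axis. Alexander's procedure modifies
only those segments of a diagram which run in the negative direction.
By general position the new segments miss the projection of the ball.
We obtain a closed braid in which the ball occupies $m$ consecutive
strands, by a procedure which does not depend on the contents of the
ball. A conjugation moves these strands to the first $m$ positions.
\end{proof}

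\begin{prop}\label{prop-equiv}
Burau equivalence is an equivalence relation on oriented links.
Moreover, if $\hat\beta$ is Burau equivalent to $L'$, then some iterated
stabilization of $\beta$ has the same Burau matrix as a braid which
closes to $L'$.
\end{prop}

\begin{proof}
Suppose that $r(\beta_1)=r(\beta_2)$. If we stabilize both braids with
the same $h$, $k$ and sign, the two results again have the same Burau
matrix. So every iterated stabilization of $\beta_1$ has the same matrix
as some iterated stabilization of $\beta_2$. The second assertion
follows by applying Lemma~\ref{lem-common} to $\beta$ and $\beta_1$,
where $\hat\beta_1=\hat\beta$ and $\hat\beta_2=L'$.

Only transitivity remains. Suppose that $r(\beta_1)=r(\beta_2)$ and
$r(\gamma_1)=r(\gamma_2)$, with $\hat\beta_1=\hat\gamma_1$. A common
iterated stabilization of $\beta_1$ and $\gamma_1$ has the same matrix
as a braid closing to $\hat\beta_2$, and also as a braid closing to
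$\hat\gamma_2$.
\end{proof}

\subsection{Ribbons and $S$-equivalence}\label{subsec-ribbons}

By a \emph{ribbon} we mean two strands of a link which run side by side
with opposite orientations. The following description will be used
twice. The half-twist along an arc $a\subset D$ is obtained from the
trivial braid by joining two strands with a half-twisted band along
$a\times\{\frac12\}$. The two edges of this band run in opposite
directions. So \emph{a half-twist is a horizontal ribbon along $a$, whose
edges are spread apart at each end, one upwards and one downwards}.

Suppose that a ball meets a link in three ribbons $X,Y,Z$, placed as
follows. The ribbon $Y$ sends out a finger, which passes over $X$, and
whose tip is hooked once around $Z$. The \emph{doubled-delta move} makes
the finger pass under $X$ instead. With single strands in place of
ribbons, this is one of the usual forms of the delta move of Murakami
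and Nakanishi \cite{mn}.

Half-twists in a ribbon or in the finger can be pushed out to the
boundary sphere. Hence, up to homeomorphisms of the ball, the move does
not depend on such twists, on the handedness of the hook, or on which
edge of a ribbon has which orientation.

We shall use two published results.

\begin{thm}[Naik and Stanford \cite{ns}]\label{thm-ns}
Two knots are $S$-equivalent if and only if they are related by a
sequence of doubled-delta moves.
\end{thm}

\begin{thm}[Trotter \cite{trotter}]\label{thm-trotter}
Two knots are $S$-equivalent if and only if their Blanchfield pairings
over $\Lambda$ are isometric.
\end{thm}

\section{A braid which generates $S$-equivalence}\label{sec-main}

\subsection{Definitions}\label{subsec-def}

We number eleven punctures $0,1,\dots,10$, so that $B_{11}$ has
generators $\sigma_0,\dots,\sigma_9$. From now on $B_9$ and $F_9$ refer
to the punctures $1,\dots,9$. Put
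\begin{align*}
T&=(\sigma_1\sigma_2)^3, &
g&=T\,\sigma_4\sigma_5\sigma_6\,(\sigma_7\sigma_8)^{-3}\in B_9,\\
c&=\sigma_0^{-1}\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1}\sigma_5^{-1}
\sigma_6\sigma_7^{-1}\sigma_8^{-1}, &
b&=c\,\sigma_9\,c^{-1}\in B_{11}.
\end{align*}
Our braid is the commutator
\[
\kappa=\sigma_3\,(gbg^{-1})\,\sigma_3^{-1}\,(gbg^{-1})^{-1}.
\]

Let $s=x_1x_4x_5x_6x_8x_9$. From \eqref{eq-artin} we get
\begin{equation}\label{eq-c}
c(x_9)=s^{-1}x_0s,\qquad c(x_{10})=x_{10}.
\end{equation}
Geometrically, $b$ is the half-twist along an arc $a$ from the puncture
$0$ to the puncture $10$. This arc passes behind $1,4,5,6,8,9$ and in
front of $2,3,7$, so it follows the loop $s$.

Now put $N=g(s)$. With $\delta=x_1x_2x_3$ and $u=x_4x_8x_9$, another
application of \eqref{eq-artin} gives
\begin{equation}\label{eq-N}
N=(\delta\,x_1\,\delta^{-1})\,(x_4\,x_5x_6x_7\,x_4^{-1})\,
(u^{-1}\,x_8x_9\,u).
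\end{equation}
Geometrically, $N$ consists of three fingers, each of which crosses the
segment $[3,4]$. They enclose one, three and two punctures respectively.
These numbers were chosen to make the following cancellation happen.

\begin{lem}\label{lem-fixed}
The vector $d(N)$ is fixed by $r(\sigma_3)$.
\end{lem}

\begin{proof}
The three factors of \eqref{eq-N} have exponent sums $1,3,2$. Their
derivatives therefore enter $d(N)$ with the weights $1,t,t^4$. We
compute them with \eqref{eq-fox}.

The letter $x_3$ occurs only in the first factor, so the coefficient of
$e_3$ is $(1-t)t^2$. The letter $x_4$ occurs only in the other two, so
the coefficient of $e_4$ is
\[
t\,(1-t^3)+t^4\,(1-t^2)(-t^{-3})=(1-t)t^3 .
\]
The second coefficient is $t$ times the first, as required.
\end{proof}

\begin{prop}\label{prop-kernel}
We have $r(\kappa)=1$.
\end{prop}

\begin{proof}
We have $gbg^{-1}=(gc)\sigma_9(gc)^{-1}$. By \eqref{eq-c} and
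\eqref{eq-fox},
\[
r(gc)(e_9-e_{10})=d(N^{-1}x_0N)-e_{10}
=t^{-6}\bigl(e_0+(t-1)\,d(N)\bigr)-e_{10}.
\]
This vector is fixed by $r(\sigma_3)$, by Lemma~\ref{lem-fixed}. Now
apply Lemma~\ref{lem-commute}.
\end{proof}

\subsection{A ribbon running along a braid}

In this subsection $D$ has the nine punctures $1,\dots,9$. We consider
tangles in $D\times[0,1]$ made of nine upward strands and one ribbon
$Y$, whose ends stand next to the base point $*$.

For $h\in B_9$, we keep the notation $h$ for the tangle in which $Y$ is
vertical and the nine strands form the braid $h$. For $w\in F_9$, let
$P(w)$ be the tangle in which the nine strands are vertical, while $Y$
describes the loop $w$ as it goes from top to bottom. During this motion
the segment joining the two edges of $Y$ keeps a constant direction.

If orientations are forgotten, these tangles are braids. They come from
the usual copy of $F_9\rtimes B_9$ in $B_{10}$ by doubling one strand.
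In particular they generate a group, in which
\begin{equation}\label{eq-push}
P(ww')=P(w)P(w'),\qquad hP(w)h^{-1}=P(h(w)).
\end{equation}

For two elements $A,A'$ of this group, write $A\approx A'$ if the
following holds: whenever a link meets a ball in $A$, replacing $A$ by
$A'$ is, up to isotopy, a $\kappa$-move. This relation is preserved by
multiplication on either side, because the ball can be shrunk to contain
just one factor of a product. Multiplying by $A^{-1}$ on the left and by
$A'^{-1}$ on the right, we see that it is also preserved by inversion.

\begin{lem}\label{lem-sideways}
We have $\sigma_3\,P(N)\,\sigma_3^{-1}\approx P(N)$.
\end{lem}

\begin{proof}
Put $h=g^{-1}\sigma_3g\in B_9$. By \eqref{eq-push}, after conjugating by
$g$, we have to prove that $hP(s)h^{-1}\approx P(s)$.

Let a link contain $P(s)$. We may suppose that the turn made by $Y$
takes place in a thin layer at mid-height. The loop $s$ can be drawn as
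follows: it goes to the left side of the disc along the boundary, crosses
the disc along the embedded arc $a$, and returns along the boundary. We
lay the corresponding part of $Y$ flat along $a$.

At each end of $a$, spread the two edges of $Y$ apart. The edge which
enters the flat part is made to come from below, and the edge which
leaves it is made to go upwards. This creates two more upward strands,
in the positions $0$ and $10$. Having first pushed any superfluous twists
of $Y$ past the ends of $a$, we may assume that the flat part carries
exactly the half-twist described in \S\ref{subsec-ribbons}. The link now
contains the braid $b$ on eleven upward strands.

This isotopy takes place in the middle layer and near
$\partial D\times[0,1]$. It is therefore unaffected by the insertion of
$h$ just above the layer and of $h^{-1}$ just below it. Consequently,
replacing $P(s)$ by $hP(s)h^{-1}$ amounts to replacing $b$ by
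\[
hbh^{-1}=g^{-1}\kappa\,g\,b ,
\]
which is a $\kappa$-move.
\end{proof}

The gain in passing from $b$ to $P(s)$ is that the tangles $P(w)$ can be
multiplied, and that multiplication concatenates the words. This is what
we use next.

\subsection{The doubled-delta move}

\begin{prop}\label{prop-delta}
Every doubled-delta move on an oriented link is the composite of two
$\kappa$-moves.
\end{prop}

\begin{proof}
Let $N'$ be the word obtained from \eqref{eq-N} by changing the first
factor to $\delta x_2\delta^{-1}$. The braid $\sigma_1$ fixes $\delta$
and sends $x_2$ to $x_1$, so $\sigma_1(N')=N$. It also commutes with
$\sigma_3$. Conjugating Lemma~\ref{lem-sideways} by $\sigma_1^{-1}$, we
get
\[
\sigma_3\,P(N')\,\sigma_3^{-1}\approx P(N').
\]
In the quotient $\gamma=NN'^{-1}$ the last two factors of \eqref{eq-N}
cancel, and
\[
\gamma=\delta\,x_1x_2^{-1}\,\delta^{-1}=T(x_1x_2^{-1}).
\]
Since $P(\gamma)=P(N)P(N')^{-1}$, we obtain
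\begin{equation}\label{eq-two}
\sigma_3P(\gamma)\ \approx\ P(N)\,\sigma_3\,P(N')^{-1}\ \approx\
P(\gamma)\,\sigma_3 .
\end{equation}
It remains to see that the two ends of \eqref{eq-two} are the two sides
of the doubled-delta move.

Draw a tree in $D$, to the left of the puncture $3$, with a stem
starting at $*$ and two branches ending at the punctures $1$ and $2$.
The loop $x_1x_2^{-1}$ runs along the stem, turns around the two
punctures in opposite senses, and comes back along the stem.

The braid $T$ is the Dehn twist along a circle enclosing $1,2,3$. We can
draw this circle so that it misses the branches, meets the stem once,
and meets the segment $[3,4]$ once. The loop $\gamma$ follows the image
of the tree under $T$, and \emph{the stem of this new tree crosses
$[3,4]$ exactly once}.

Let $D'$ be a regular neighbourhood of the union of the new tree and
$[3,4]$. It is a disc containing the punctures $1,2,3,4$. Outside
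$D'\times[0,1]$, both $\sigma_3P(\gamma)$ and $P(\gamma)\sigma_3$ consist
of five vertical strands. After a homeomorphism we may picture $D'$ as a
cross. The stem runs from south to north, the segment $[3,4]$ runs from
west to east, and the punctures $1,2$ lie in the northern arm. In
$D'\times[0,1]$ we then see three things.
\begin{itemize}
\item The crossing $\sigma_3$ is a ribbon $X$ running from west to east,
as in \S\ref{subsec-ribbons}. Its spread edges can be brought together
by moving their endpoints on the boundary of the ball.
\item The ribbon $Y$ sends a finger northwards along the stem. This
finger passes under $X$ in $\sigma_3P(\gamma)$ and over $X$ in
$P(\gamma)\sigma_3$. Apart from this the two tangles agree.
\item At the tip of the finger, $Y$ is hooked once around the strand $1$
and once, in the opposite sense, around the strand $2$.
\end{itemize}

Now turn the strand $2$ upside down, by rotating it through half a turn
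about the branch which leads to it. Its endpoints move on the boundary
of the northern arm. Since this strand is hooked only once, the rotation,
performed in the appropriate direction, reverses the sense of its hook.
It has no other effect, except possibly to twist $Y$. The tip of the
finger now describes $x_1x_2$, and the strands $1$ and $2$ are oppositely
oriented. In other words they form a ribbon $Z$, around which the finger
is hooked once.

We have thus found one homeomorphism of balls which carries the parts of
$\sigma_3P(\gamma)$ and $P(\gamma)\sigma_3$ lying in $D'\times[0,1]$ to
the two sides of the doubled-delta move.

Finally, let a doubled-delta move on a link be given. By the above we
may identify the ball in which it takes place with $D'\times[0,1]$. We
obtain the five missing upward strands by pushing fingers of the link,
outside this ball, until they run alongside it. Their downward halves are
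left outside $D\times[0,1]$. The given move then exchanges
$\sigma_3P(\gamma)$ and $P(\gamma)\sigma_3$, and \eqref{eq-two} applies.
\end{proof}

\subsection{The main theorem}

We need one more statement, which gives the easy direction. Its proof
follows the usual argument for Lagrangian-preserving surgeries; compare
\cite{gr}.

\begin{prop}\label{prop-blanchfield}
Burau equivalent knots have isometric Blanchfield pairings.
\end{prop}

\begin{proof}
Let the knots be $K=\hat\beta$ and $K'=\widehat{k\beta}$, with
$k,\beta\in B_n$ and $r(k)=1$. Setting $t=1$ shows that $k$ is a pure
braid. The two knots agree outside a cylinder, in which $K$ is the
trivial braid and $K'$ is $k$.

Write their exteriors as $E=C\cup_S R$ and $E'=C'\cup_S R$. Here $C$ and
$C'$ are the parts inside the cylinder, and $S$ is the boundary of the
cylinder with $2n$ discs removed. A tilde will denote the preimage in
the infinite cyclic cover. The surface $\tilde S$ is connected. Let $p$
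be the vertical segment over $*$.

Both $C$ and $C'$ deformation retract onto the bottom punctured disc.
This identifies $H_1(\tilde C,\tilde p)$ and $H_1(\tilde C',\tilde p)$
with $\Lambda^n$, the lift of a loop $w$ having class $d(w)$.

The module $H_1(\tilde S,\tilde p)$ is generated by the lifts of the top
and bottom copies of the loops $x_j$. In $\tilde C$, both copies of $x_j$
have class $e_j$. In $\tilde C'$, the bottom copy has class $e_j$ and the
top copy has class $r(k)^{-1}e_j=e_j$. Absolute first homology injects in
relative first homology, so the two maps
\[
H_1(\tilde S)\longrightarrow H_1(\tilde C),\qquad
H_1(\tilde S)\longrightarrow H_1(\tilde C')
\]
have the same kernel $M$. Both are onto. By the Mayer--Vietoris
sequence, each of the two Alexander modules is the quotient of
$H_1(\tilde R)$ by the image of $M$.

Let $x,y$ be cycles in the interior of $\tilde R$, and let
$\Delta\in\Lambda$ be a non-zero element annihilating this quotient. Then
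$\Delta x=\partial c_0+z$, where $c_0$ is a $2$-chain in $\tilde R$ and
$z$ is a cycle in $\tilde S$ whose class lies in $M$. The cycle $z$
bounds a chain in $\tilde C$ and a chain in $\tilde C'$, and these chains
miss all the translates of $y$. So for both knots the Blanchfield pairing
of $x$ and $y$ is the class modulo $\Lambda$ of
\[
\Delta^{-1}\sum_i (c_0\cdot t^iy)\,t^i . \qedhere
\]
\end{proof}

\begin{thm}\label{thm-main}
Two oriented links which are related by doubled-delta moves are related
by $\kappa$-moves, and two oriented links which are related by
$\kappa$-moves are Burau equivalent. For knots, each of these three
relations coincides with $S$-equivalence.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop-delta}.

By Lemma~\ref{lem-box}, two links which differ by one $\kappa$-move are
the closures of $\beta$ and $\kappa^{\pm1}\beta$, for some braid $\beta$.
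These braids have the same Burau matrix, by
Proposition~\ref{prop-kernel}. The second assertion now follows from
Proposition~\ref{prop-equiv}.

Burau equivalent knots are $S$-equivalent, by
Proposition~\ref{prop-blanchfield} and Theorem~\ref{thm-trotter}.
Finally, $S$-equivalent knots are related by doubled-delta moves, by
Theorem~\ref{thm-ns}.
\end{proof}

\section{Examples \& Consequences}\label{sec-examples}

\subsection{The universal invariant}

Let us say that a knot invariant $f$, with values in any set,
\emph{factors through Burau} if, for each $n$, the value $f(\hat\beta)$
depends only on $r(\beta)$, as $\beta$ ranges over the braids in $B_n$
which close to knots. No continuity or algebraicity is assumed. This
covers every invariant computed from a specialization of $r$, from its
tensor or exterior powers, or from its composite with an arbitrary
representation of the matrix group, as in \cite{gj}.
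Theorem~\ref{thm-main} can be restated as follows.

\begin{cor}\label{cor-universal}
A knot invariant factors through Burau if and only if it depends only on
the isometry class of the Blanchfield pairing.
\end{cor}

For example, an invariant which factors through Burau and is a lower
bound for the genus can never exceed half the breadth of the Alexander
polynomial. Indeed, every Seifert matrix is $S$-equivalent to a
non-singular one, possibly empty \cite{trotter}. The latter has size
equal to that breadth, and is realized by a Seifert surface.

Another example concerns rational invariants of finite type. Murakami and
Ohtsuki \cite{mo} proved that those which depend only on the
$S$-equivalence class are polynomials in the coefficients of the Conway
polynomial. So these are the only ones which factor through Burau.

\subsection{Invariants with values in Witt rings}

The invariants of \cite{cg} are not given as functions of a matrix. One
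starts with representations $\rho_n$ of $B_n$ preserving anti-hermitian
forms, and looks for a Markov function $(f_n)$ such that
\begin{equation}\label{eq-meyer}
f_n(\beta\gamma)=f_n(\beta)+f_n(\gamma)
+\tau\bigl(\Gamma_1,\Gamma_{\rho_n(\beta)},
\Gamma_{\rho_n(\beta\gamma)}\bigr).
\end{equation}
Here $\Gamma_A$ is the graph of $A$, and $\tau$ is the Maslov index, with
values in a Witt ring. Such a function need not vanish on the kernel of
$\rho_n$: the signature, with $\rho_n$ the Burau representation at
$t=-1$, does not. However, the fact that $\kappa$ is a commutator allows
us to deal with all these functions at once.

\begin{cor}\label{cor-meyer}
Let $(f_n)$ be a Markov function satisfying \eqref{eq-meyer}, over any
field. Suppose that $\rho_n(\kappa)=1$ for all $n\ge11$. Then the
corresponding invariant takes the same value on $S$-equivalent knots. In
particular this holds for all the invariants $\Theta$ of \cite{cg}.
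\end{cor}

\begin{proof}
The Maslov index vanishes when two of its arguments coincide. Hence
$f_n(\kappa\beta)=f_n(\kappa)+f_n(\beta)$ for all $\beta\in B_n$.

Write $b'=gbg^{-1}$ and take $\beta=b'\sigma_3$. Then
$\kappa\beta=\sigma_3b'$ is conjugate to $\beta$, so $f_n(\kappa)=0$. It
follows that $f_n(\kappa^{\pm1}\beta)=f_n(\beta)$ for all $\beta$. By
Lemma~\ref{lem-box} the invariant is unchanged by $\kappa$-moves, and
Theorem~\ref{thm-main} applies.
\end{proof}

So a representation can only lead, by this method, to a knot invariant
which is not determined by the Seifert matrix if the particular braid
$\kappa$ acts non-trivially in it.

Witt classes themselves also have a universal property. Recall that
Levine's algebraic concordance group \cite{levine} is the Witt group of
Seifert matrices.

\begin{cor}
A concordance invariant of knots factors through Burau if and only if it
depends only on the algebraic concordance class.
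\end{cor}

\begin{proof}
The algebraic concordance class depends only on the $S$-equivalence
class, which gives one direction.

Conversely, let $K$ and $K'$ be algebraically concordant, and let $-K'$
be the reversed mirror image of $K'$. The knot $K\#-K'$ has a metabolic
Seifert matrix. Such a matrix is also realized by a slice knot $J$: build
a surface from a disc and bands, so that the bands spanning a metabolizer
form an untwisted unlink. Now $K$ is concordant to $K\#-K'\#K'$. This
knot is $S$-equivalent to $J\#K'$, which is concordant to $K'$. We
conclude by Corollary~\ref{cor-universal}.
\end{proof}

\subsection{Knots with trivial Alexander polynomial}

A knot has Alexander polynomial $1$ exactly when its Blanchfield pairing
is defined on the zero module, as is that of the unknot. Combining
Theorem~\ref{thm-main} with Proposition~\ref{prop-equiv}, we obtain a
description of these knots in terms of braids alone.

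\begin{cor}
A knot has trivial Alexander polynomial if and only if it is the closure
of $k\beta$, where $k$ lies in the kernel of the Burau representation and
$\beta$ is an iterated stabilization of the trivial braid on one strand.
\end{cor}

For instance the Conway knot, the Kinoshita--Terasaka knot and each
untwisted Whitehead double are closures of braids whose Burau matrix is
that of a braid closing to the unknot. In particular the non-faithfulness
of the Burau representation, for large $n$, accounts for every failure of
the Alexander polynomial to detect the unknot.

\end{document}
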